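\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathtt{opt}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mon}{\operatorname{mon}}
\newcommand{\Gap}{\textsc{GapEval}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{One Half Is Optimal for Colored Maximum Range Sum:\\ A Gap Technique and Hardness Reductions in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{colored maximum range sum} (MaxRS) problem asks for a unit ball that covers as many different colors as possible among $n$ colored points in $\R^d$. Gusain, Rahul and Subramanian approximate it within $\frac12-\eps$ in $O_\eps(n\log n)$ time for every fixed $d$, and within $1-\eps$ in the plane. Assuming the Strong Exponential Time Hypothesis (SETH), we prove the following for all fixed $\eps,\delta>0$.
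\begin{enumerate}
\item The factor $\frac12$ is optimal in every dimension $d\ge4$: no $O(n^{2-\delta})$ time algorithm achieves $\frac12+\eps$, even for a constant number of colors. In $\R^4$ the exponent is tight, since $1-\eps$ can be achieved in $O(n^{2+\delta})$ time.
\item The cost of better factors grows with the dimension. The factor $1-\frac1t+\eps$ cannot be achieved in $O(n^{t-\delta})$ time when $d\ge3t-2$, and the factor $\frac12+\eps$ already requires $n^{\Omega(\eps^2\sqrt d)}$ time.
\item \emph{Batched} MaxRS for $m\le n$ disks in the plane cannot be solved in $O(mn^{2-\delta})$ time, even with unit weights. This answers a question of the same authors.
\end{enumerate}
The results come from two techniques. The first is a probabilistically checkable encoding that stores a truth assignment in a constant number of integers with almost no redundancy. Each check reads a single linear combination of these integers. The second turns the checks into families of balls that touch a common quadratic surface.
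\end{abstract}

\section{Introduction}

In the \emph{maximum range sum} (MaxRS) problem we are given $n$ points in $\R^d$ and a range of fixed shape and size, and we must translate the range so that it covers the most points. The problem models the search for hotspots and for facility locations in spatial data. In this paper the range is a closed Euclidean ball and $d$ is a constant.

For disks, MaxRS can be solved exactly in $O(n^2)$ time~\cite{CL86}, and random sampling gives a $(1-\eps)$-approximation in near-linear time~\cite{AH08}. Gusain, Rahul and Subramanian~\cite{GRS25} recently studied dynamic, batched and colored versions of the problem. We show that two of the upper bounds in their paper are essentially the best possible. All our lower bounds assume SETH, apply to randomized algorithms, and use rational coordinates of $O(\log n)$ bits.

\subsection{Colored MaxRS}

In \emph{colored} MaxRS each point has a color, and the value of a unit ball is the number of different colors that it covers. Let $\OPT$ be the largest value. An $\alpha$-approximation is a ball of value at least $\alpha\cdot\OPT$.

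A randomized $(\frac12-\eps)$-approximation can be found in $O_\eps(n\log n)$ time in every fixed dimension~\cite[Theorem~1.5]{GRS25}. The factor comes from a local argument: a small random step away from an optimal center keeps each covered point with probability about one half. In the plane the factor improves to $1-\eps$~\cite[Theorem~1.6]{GRS25}, and without colors $1-\eps$ is possible in near-linear time in every fixed dimension. This leads to the following question.
\begin{center}
\emph{Is one half a limit of the known method, or a limit of colored MaxRS itself?}
\end{center}
From dimension four on, it is a limit of the problem.

\begin{theorem}\label{thm:half}
Assume SETH. For all $d\ge4$ and $\eps,\delta>0$, colored MaxRS with a $d$-ball has no $(\frac12+\eps)$-approximation algorithm with running time $O(n^{2-\delta})$. This holds even when the number of colors is a constant depending on $\eps$ and $\delta$.
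\end{theorem}

The exponent in $\R^4$ is matched by the next theorem, which combines color sampling with standard tools.

\begin{theorem}\label{thm:algo}
For all $d\ge2$ and $\eps,\delta>0$, a randomized algorithm finds a $(1-\eps)$-approximation for colored MaxRS with a $d$-ball in $O(n^{\lceil d/2\rceil+\delta})$ time, with high probability.
\end{theorem}

Under SETH, the exponent of approximate colored MaxRS in $\R^4$ is therefore $1$ for every factor below $\frac12$, and $2$ for every factor strictly between $\frac12$ and $1$. In higher dimensions the jump is larger.

\begin{theorem}\label{thm:tradeoff}
Assume SETH. For all integers $t\ge2$ and $d\ge3t-2$, and all $\eps,\delta>0$, colored MaxRS with a $d$-ball has no $(1-\frac1t+\eps)$-approximation algorithm with running time $O(n^{t-\delta})$, even for a constant number of colors.
\end{theorem}

\begin{theorem}\label{thm:sqrt}
Assume SETH. There is an absolute constant $c>0$ such that, for every $\eps\in(0,\frac12)$ and all sufficiently large $d$, colored MaxRS with a $d$-ball has no $(\frac12+\eps)$-approximation algorithm with running time $O(n^{c\eps^2\sqrt d})$.
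\end{theorem}

Theorem~\ref{thm:half} is the case $t=2$ of Theorem~\ref{thm:tradeoff}. For $\eps<3/(d+2)$, Theorems~\ref{thm:algo} and~\ref{thm:tradeoff} place the exponent of $(1-\eps)$-approximation between $\lfloor(d+2)/3\rfloor$ and $\lceil d/2\rceil$. Theorem~\ref{thm:sqrt} shows that one half remains the threshold if we allow any polynomial running time whose degree is independent of $d$. Dimension three is not settled by our results.

\subsection{Batched MaxRS and empty balls}

In \emph{batched} MaxRS for disks we are given $n$ points in the plane and $m$ radii, and we must solve MaxRS for each radius. Treating the radii separately takes $O(mn^2)$ time. Whether this is necessary was left open in~\cite{GRS25}.

\begin{theorem}\label{thm:batched}
Assume SETH. For all $0<\mu\le1$ and $\delta>0$, batched MaxRS for disks with $n$ unweighted points and $m=\lceil n^\mu\rceil$ radii cannot be solved in $O(mn^{2-\delta})$ time.
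\end{theorem}

Our reductions also apply to the largest empty ball problem. In $\R^4$ the following bound matches the $O(n^2)$ time needed to build a Voronoi diagram.

\begin{theorem}\label{thm:empty}
Assume SETH, and let $t\ge2$, $d=3t-2$ and $\delta>0$. Given $n$ points and an axis-parallel box in $\R^d$, one cannot decide in $O(n^{t-\delta})$ time whether some unit ball centered in the box contains none of the points.
\end{theorem}

\subsection{An overview of our techniques}

The first technique produces a hard problem with a gap. In its simplest form, we are given sets $A_1,\dots,A_k$ of $O(n)$ integers and fixed linear forms $\ell_1,\dots,\ell_k$ on $\R^2$. Either some point $p$ has $\ell_j(p)\in A_j$ for all $j$, or every point satisfies only a tiny fraction of these conditions. We show that telling the two cases apart takes almost $n^2$ time.

The two coordinates of $p$ must hold a truth assignment with almost no redundancy. Each number $\ell_j(p)$ then reveals about half of the information, and yet most of these numbers must expose even a single violated clause. We write the assignment as a list of low-degree polynomials and pack their coefficients as digits. The forms are chosen so that the digits of $\ell_j(p)$ describe the restrictions of these polynomials to a curve. A short certificate, which the reduction guesses, can be checked on any such curve.

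The second technique is geometric. Near the origin of $\R^4$, consider the surface whose points are $(u,v,\frac12(u^2-v^2),uv)$. A suitably placed unit ball touches this surface, to leading order, along any prescribed line of the $(u,v)$-plane. One color can therefore represent the parallel lines $\ell_j(p)=b$ with $b\in A_j$. As the direction of the lines turns, the normal of the balls goes once around a circle. A center on the surface collects only the colors whose conditions it satisfies. A center off the surface loses all colors whose normals lie in some half of the circle. This is where the factor $\frac12$ appears.

\subsection{Other related work}

The known hardness of exact MaxRS for disks rests on 3SUM~\cite{AH08}, and the batched lower bounds of~\cite{GRS25} rest on $(\min,+)$-convolution. Both hypotheses were refuted by the algorithms of Alman and Vassilevska Williams~\cite{AV26}. To our knowledge SETH is unaffected. Fischer~\cite{Fis26} restores several geometric lower bounds from a hypothesis on arithmetic progressions, and Petru\v{c}e\c{n}a~\cite{Pet26} reduces affine degeneracy testing to exact MaxRS with a $d$-ball.

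With two colors, beating the factor $\frac12$ amounts to the decision version of bichromatic closest pair. That problem is hard under SETH when the dimension grows slowly with $n$~\cite{Wil18,Chen18}. It cannot give Theorem~\ref{thm:half}, because it takes only $O(n^{4/3})$ time in $\R^4$~\cite{CZ21} and near-linear time in $\R^3$~\cite{Che26}. We know of no earlier lower bound for approximate colored MaxRS that grows with $d$, or that is quadratic in a fixed dimension.

Several of our ingredients have well-known sources. Guessing a short Merlin--Arthur certificate to create a gap is the idea of the distributed PCP framework~\cite{ARW17,Rub18,KLM19}. Our certificate is a sum-check message~\cite{LFKN92,AW09}, and reading several values along one curve is a standard PCP device~\cite{ALMSS98}. Truth assignments were packed tightly into integers in the SETH lower bound for Subset Sum~\cite{ABHS19}. Squaring a linear form to turn incidences into tangencies is the idea behind Erickson's reduction from Hopcroft's problem to halfspace emptiness~\cite{Eri95}. What is new here is an encoding in which every check is one scalar linear form, and an embedding that keeps the gap and uses balls of a single radius.

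\section{Preliminaries}\label{sec:prelim}

We use SETH~\cite{IP01} in the following form. For every $c<1$ there is a $w$ such that no bounded-error randomized algorithm decides $w$-SAT on $N$ variables in $O(2^{cN})$ time. Lower bounds refer to the word RAM. They are proved for distinguishing large optima from small ones, so they also apply to algorithms that only estimate $\OPT$.

The Schwartz--Zippel lemma says that a nonzero complex polynomial of degree $K$ vanishes with probability at most $K/q$ when its variables are independent and each is uniform on a set of $q$ numbers.

Fix integers $a\ge2$ and $e\ge1$. Let $\cF$ be the space of real homogeneous polynomials of degree $e$ in $X=(X_1,\dots,X_a)$, and let $t=\dim\cF$. We call its elements \emph{forms}. Let $\mon(X)$ be the vector of the $t$ monomials of degree $e$. We will use linear forms, where $e=1$ and $t=a$, and binary forms, where $a=2$ and $t=e+1$.

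\begin{definition}
Fix a list $s_1,\dots,s_k$ of nonzero vectors in $\Z^a$ and numbers $\eps,\eta>0$. An instance of \Gap{} consists of an integer $n$ and sets $A_1,\dots,A_k\subseteq\Z\cap[-n,n]$. The task is to distinguish two cases.
\begin{description}
\item[Yes:] Some $U\in\cF$ with integer coefficients in $[-n,n]$ has $U(s_j)\in A_j$ for all $j$.
\item[No:] For every $U\in\cF$, at most $\eps k$ indices $j$ have $U(s_j)$ within distance $\eta$ of $A_j$.
\end{description}
\end{definition}

Exhaustive search solves \Gap{} in $O(n^t)$ time.

\section{Technique 1: Checking a formula by linear forms}\label{sec:gap}

\begin{theorem}\label{thm:gap}
Assume SETH, and fix $a$, $e$ and $0<\delta\le1$. For every sufficiently large power of two $h$ there are a list $s_1,\dots,s_k$ and numbers $\eps_h,\eta_h>0$ for which \Gap{} has no $O(n^{t-\delta})$ time algorithm. As $h\to\infty$, we have $\eps_h\to0$, and the direction $s_j/|s_j|$ for a uniformly random $j$ converges in distribution to the uniform distribution on the sphere.
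\end{theorem}

\subsection{Reduction}

\paragraph{Parameters.}
Choose $\gamma>0$ and $c<1$ with $(1+\gamma)^2(1-\delta/t)<c$. Let $w$ be given by SETH for this $c$. For integers $D,T$ and a power of two $h$, put
\begin{gather*}
L=wD,\qquad T_1=T+eL,\qquad T_2=T_1+teL,\\
R=h^{D-1},\qquad H=h^{w+1},\qquad E=hRH^e,\qquad B=hEH^{te}.
\end{gather*}
The ratio $\log B/\log R$ does not depend on $h$ and tends to $1$ as $D$ grows. Fix $D$ so that it is at most $1+\gamma$. Then fix $T$ so that $T_2\le(1+\gamma)T$. The parameter $h$ is chosen last. In this section, $O(\cdot)$ hides constants that are independent of both $h$ and the input formula, while $O_h(\cdot)$ may depend on $h$.

\paragraph{Tests.}
A \emph{test} is a nonzero vector polynomial
\[
\tau(Y)=\tau_0+\tau_1Y+\dots+\tau_{L-1}Y^{L-1},\qquad \tau_i\in\Z^a,\quad|\tau_i|\le H.
\]
Our list has one vector $s_\tau=\tau(B)$ for each test. It does not depend on the formula. Each $s_\tau$ is nonzero because $B>H$. Moreover $s_\tau/(HB^{L-1})=\tau_{L-1}/H+O(1/B)$, and for a random test this converges in distribution to a uniform point of the unit ball. This proves the claim about directions.

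\paragraph{Encoding an assignment.}
Choose $t$ points of $\Z^a$ whose vectors $\mon(\cdot)$ are linearly independent. Let $\Gamma\subset\Z^a\times\Z$ be the product of this set with $\{1,\dots,T\}$. By interpolation, there are a positive integer $\kappa=O(1)$ and integer polynomials $\chi_v(X,Y)$, $v\in\Gamma$, such that $\chi_v(v)=\kappa$ and $\chi_v$ vanishes on the rest of $\Gamma$. Each $\chi_v$ is homogeneous of degree $e$ in $X$ and has degree less than $T$ in $Y$.

Let $\varphi$ be a $w$-CNF formula on $N$ variables. By repeating literals, we may assume that each clause has exactly $w$ literals. There are at most $(2N)^w$ clauses. Put
\[
\ell=\left\lceil\frac{N}{tT\log_2R}\right\rceil,\qquad n=B^{\ell T_2}.
\]
Our choice of parameters gives
\begin{equation}\label{eq:size}
\log_2n\le(1+\gamma)^2N/t+O_h(1).
\end{equation}
Add unused variables if necessary, and split the variables into \emph{chunks} of $\log_2R$ bits, indexed by pairs $(r,v)$ with $0\le r<\ell$ and $v\in\Gamma$. An assignment gives each chunk a value $x_{r,v}\in\{0,\dots,R-1\}$. Its \emph{encoding} is the tuple $G=(G_0,\dots,G_{\ell-1})$, where
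\[
G_r(X,Y)=\sum_{v\in\Gamma}x_{r,v}\,\chi_v(X,Y).
\]
Thus $G_r(v)=\kappa x_{r,v}$.

\paragraph{The clause polynomial.}
Let $Z=\{0,\kappa,\dots,(R-1)\kappa\}$. Consider a clause $C$ whose $i$-th literal lies in chunk $(r_i,v_i)$. The indices $r_i,v_i$ depend on $C$. Let $Z_i\subset Z$ consist of the numbers $\kappa x$ for which the chunk value $x$ makes this literal true. Define
\[
P_C(z_1,\dots,z_w)=\sum_{i=1}^w\prod_{b\in Z}(z_i-b)^2+\prod_{i=1}^w\prod_{b\in Z_i}(z_i-b)^2.
\]
This polynomial is nonnegative on $\R^w$. It vanishes exactly when every $z_i$ is in $Z$ and some $z_i$ is in $Z_i$.

Now let $G$ be any tuple of $\ell$ real polynomials of degree $e$ in $X$ and degree less than $T_2$ in $Y$. It need not be an encoding. For $w$ points $\xi_1,\dots,\xi_w$ in $(X,Y)$-space, define
\[
\Phi_G(\xi_1,\dots,\xi_w)=\sum_C\Bigl(\prod_{i=1}^w\chi_{v_i}(\xi_i)\Bigr)P_C\bigl(G_{r_1}(\xi_1),\dots,G_{r_w}(\xi_w)\bigr).
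\]
Its total degree is at most $K=w(e+T)+2wR(e+T_2)=O(R)$. At a point of $\Gamma^w$, only the clauses with that sequence $(v_1,\dots,v_w)$ contribute, and their contributions are nonnegative. Hence:
\begin{enumerate}
\item[(P1)] If $G$ encodes a satisfying assignment, then $\Phi_G$ vanishes on $\Gamma^w$. Its coefficients are integers of absolute value $O_h(N^w)$.
\item[(P2)] If $\Phi_G$ vanishes on $\Gamma^w$, then $\varphi$ is satisfiable. Indeed, every chunk $(r,v)$ that occurs in a clause has $G_r(v)\in Z$, and the values $G_r(v)/\kappa$ satisfy all clauses.
\end{enumerate}

\paragraph{The instances.}
A \emph{certificate} is an integer polynomial $\Psi(\xi_1,\dots,\xi_w)$ of degree at most $K$ that vanishes on $\Gamma^w$ and obeys the coefficient bound in (P1). It has $O_h(1)$ coefficients. So for fixed $h$ all certificates can be listed in time polynomial in $N$. We build one instance for each certificate $\Psi$.

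An \emph{answer} is a tuple $f=(f_0,\dots,f_{\ell-1})$ of polynomials in $\Z[Y]$, each of degree less than $T_1$ and with coefficients in $[-E,E]$. The test $\tau$ \emph{accepts} $f$ if the identity
\begin{equation}\label{eq:accept}
\Psi(\xi_1,\dots,\xi_w)=\sum_C\Bigl(\prod_{i=1}^w\chi_{v_i}(\xi_i)\Bigr)P_C\bigl(f_{r_1}(Y_1),\dots,f_{r_w}(Y_w)\bigr),
\qquad \xi_i=(\tau(Y_i),Y_i),
\end{equation}
holds in $\Z[Y_1,\dots,Y_w]$. Define
\[
A_\tau=\Bigl\{\sum_{r=0}^{\ell-1}B^{rT_2}f_r(B)\ :\ \tau\text{ accepts }f\Bigr\}.
\]
Since $2E+1\le B$, this set lies in $[-n,n]$ and there are at most $n$ answers. Checking~\eqref{eq:accept} takes time polynomial in $N$. Thus all instances can be built in $nN^{O_h(1)}$ time.

\subsection{Analysis}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable and $h$ is large, then one of the instances is a Yes-instance.
\end{lemma}

\begin{proof}
Let $G$ encode a satisfying assignment. By (P1), $\Psi=\Phi_G$ is a certificate. Put $U(X)=\sum_rB^{rT_2}G_r(X,B)$. The coefficients of $G_r$ are $O(R)$, so $U$ has integer coefficients in $[-n,n]$.

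For a test $\tau$, let $f_r(Y)=G_r(\tau(Y),Y)$. This polynomial has degree less than $T_1$ and coefficients of size $O(RH^e)\le E$. So $f$ is an answer, and~\eqref{eq:accept} holds by the definition of $\Phi_G$. Therefore $U(s_\tau)=\sum_rB^{rT_2}f_r(B)\in A_\tau$.
\end{proof}

For the converse we need to know that a wrong certificate fails most tests. The coefficients of a test range over far fewer than $K$ values, so the Schwartz--Zippel lemma cannot be applied to them directly. We apply it instead to the values of the test at algebraic numbers of degree $D$.

\begin{lemma}\label{lem:random}
There is a number $\eps_h=O(1/h)$ such that each of the following events has probability at most $\eps_h$ for a uniformly random test $\tau$.
\begin{enumerate}
\item $F(\tau(\alpha))=0$, where $\alpha\in\mathbb C$ and the nonzero complex form $F$ of degree $e$ are arbitrary but fixed.
\item $\Delta(\tau(Y_1),Y_1,\dots,\tau(Y_w),Y_w)$ is the zero polynomial, where the nonzero real polynomial $\Delta$ of degree at most $K$ is arbitrary but fixed.
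\end{enumerate}
\end{lemma}

\begin{proof}
Allowing $\tau=0$ changes probabilities by $O(1/H)$. So we may let the coefficients $\tau_i$ be independent uniform lattice points in the ball of radius $H$.

For (1), fix all coefficients except $\tau_0$. Then $F(\tau(\alpha))$ is a nonzero polynomial of degree $e$ in $\tau_0$. It vanishes at $O(H^{a-1})$ of the $\Theta(H^a)$ possible points.

For (2), consider the $h^D$ polynomials
\[
Y^D+2c_{D-1}Y^{D-1}+\dots+2c_1Y+(4c_0+2),\qquad c_i\in\{0,\dots,h-1\}.
\]
They are irreducible over $\mathbb Q$ by Eisenstein's criterion. Choosing one root of each gives a set $\Omega$ of $h^D$ distinct complex numbers. Regard $\Delta$ as a polynomial in the $X$-variables, take one of its nonzero coefficients, and multiply it by $\prod_{i<j}(Y_i-Y_j)$. The product has degree at most $K+w^2<h^D$, so it is nonzero somewhere on $\Omega^w$. We obtain distinct $\alpha_1,\dots,\alpha_w\in\Omega$ such that $\Delta$ remains nonzero after the substitution $Y_i=\alpha_i$.

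Let $M_i$ be the product of the minimal polynomials of the $\alpha_j$ with $j\ne i$. Then $M_i(\alpha_j)=0$ for $j\ne i$, and $M_i(\alpha_i)\ne0$. Choose $\pi_1,\dots,\pi_w\in\Z[Y]^a$ of degree less than $D$, with all coefficients independent and uniform in $\{0,\dots,h-1\}$. Put
\[
\tau'=\tau+\sum_{i=1}^wM_i\pi_i,\qquad\text{so that}\qquad\tau'(\alpha_i)=\tau(\alpha_i)+M_i(\alpha_i)\pi_i(\alpha_i).
\]
Condition on $\tau$. The $aw$ coordinates of the vectors $\tau'(\alpha_i)$ are independent. Each is uniform on $h^D$ distinct values, since $\alpha_i$ has degree $D$. By Schwartz--Zippel, the event in (2) holds for $\tau'$ with probability at most $K/h^D=O(1/h)$.

Finally, $\tau'-\tau$ has degree less than $L$ and coefficients of size $O(h^w)$, and it is independent of $\tau$. Only an $O(h^w/H)=O(1/h)$ fraction of the lattice points of the ball lie that close to its boundary. So the distributions of $\tau$ and $\tau'$ have total variation distance $O(1/h)$.
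\end{proof}

The No case concerns all real forms $U$, including those that encode nothing. The next lemma deals with them.

\begin{lemma}\label{lem:sound}
For large $h$ there is an $\eta_h>0$ such that, if $\varphi$ is unsatisfiable, all instances are No-instances with parameters $\eps_h,\eta_h$.
\end{lemma}

\begin{proof}
Fix a certificate $\Psi$. Suppose that a form $U$ has $U(s_\tau)$ within $\eta_h$ of some $b_\tau\in A_\tau$ for all $\tau$ in a set $J$ that contains more than an $\eps_h$ fraction of the tests. Let $f_\tau=(f_{\tau,r})_r$ be an accepted answer that gives $b_\tau$. We show that $\varphi$ is satisfiable.

\emph{From numbers to polynomials.} Take any $t+1$ tests in $J$. The square matrix with rows $(\mon(s_\tau),U(s_\tau))$ is singular. Replacing its last column by $(b_\tau)$ changes the determinant by $O_h(\eta_h)$, which is less than $1$ if $\eta_h$ is small enough. The new determinant is an integer, so it is zero.

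Let $d_r(Y)$ be the determinant with rows $(\mon(\tau(Y)),f_{\tau,r}(Y))$, for the same $t+1$ tests. By linearity in the last column, we have just shown that $\sum_rY^{rT_2}d_r(Y)$ vanishes at $Y=B$. Each $d_r$ has degree less than $T_2$ and integer coefficients of absolute value $O(EH^{te})<B$. The coefficients of the sum are thus the coefficients of the $d_r$. If an integer polynomial has the root $B$, then $B$ divides its lowest nonzero coefficient. Hence every $d_r$ is the zero polynomial.

\emph{A common source for the answers.} By Lemma~\ref{lem:random}(1), for every $\alpha\in\mathbb C$ the vectors $\mon(\tau(\alpha))$, $\tau\in J$, span $\mathbb C^t$. In particular, the matrix with rows $\mon(\tau(Y))$, $\tau\in J$, has rank $t$ over $\mathbb Q(Y)$. By the previous step, appending the column $(f_{\tau,r})_{\tau\in J}$ does not raise the rank. So there is a unique $g_r\in\mathbb Q(Y)^t$ with
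\[
\ip{g_r(Y)}{\mon(\tau(Y))}=f_{\tau,r}(Y)\qquad\text{for all }\tau\in J.
\]
Given $\alpha\in\mathbb C$, apply Cramer's rule to $t$ rows that are independent at $\alpha$. It shows that $g_r$ has no pole at $\alpha$. Therefore $g_r$ is a vector of polynomials. The numerators in Cramer's rule have degree less than $T_2$, and so does $g_r$.

\emph{The certificate is correct.} Put $G_r(X,Y)=\ip{g_r(Y)}{\mon(X)}$. Then $f_{\tau,r}(Y)=G_r(\tau(Y),Y)$ for $\tau\in J$. By~\eqref{eq:accept}, the event in Lemma~\ref{lem:random}(2) holds for $\Delta=\Psi-\Phi_G$ and every $\tau\in J$. Since $J$ is too large, $\Delta=0$. Thus $\Phi_G$ vanishes on $\Gamma^w$, and $\varphi$ is satisfiable by (P2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix a large $h$, and suppose that \Gap{} can be solved in $O(n^{t-\delta})$ time. Run the algorithm on each instance, repeating it $O(N)$ times to reduce the error. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, this decides $\varphi$. As $t-\delta\ge1$, the total time is $n^{t-\delta}N^{O_h(1)}$. By~\eqref{eq:size} and the choice of $c$, this is $O_h(2^{cN})$, contrary to the choice of $w$.
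\end{proof}

\section{Technique 2: Balls that touch a quadratic surface}\label{sec:embed}

From now on, hidden constants may depend on everything except the input. Give $\cF$ an inner product and identify it with Euclidean $\R^t$. We write $S^{a-1}$ for the unit sphere in $\R^a$.

\subsection{From the gap problem to colored MaxRS}

\begin{lemma}\label{lem:embed}
Let $\rho\ge1$ be an integer and $\omega>0$. Let $Q\colon\cF\to\R^M$ be a quadratic map, and let $\nu\colon(S^{a-1})^\rho\times\{\pm\}\to S^{M-1}$ be continuous. Suppose that these data and the inner product are given by algebraic formulas, and that
\begin{equation}\label{eq:squares}
\omega\sum_{i=1}^\rho U(u_i)^2=|U|^2+\ip{\nu(u_1,\dots,u_\rho,\pm)}{Q(U)}
\end{equation}
for all $U\in\cF$ and all arguments of $\nu$. Suppose also that, for uniformly random arguments,
\begin{equation}\label{eq:balance}
\Pr[\ip{\nu}{z}\le0]\le\beta\qquad\text{for every }z\ne0.
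\end{equation}
Let $d\ge t+M$, $\eps>0$ and $0<\delta\le1$, with $t-\delta>\rho$. Under SETH, colored MaxRS in $\R^d$ with a suitable constant number of colors has no $(\beta+\eps)$-approximation algorithm with running time $O(n^{(t-\delta)/\rho})$.
\end{lemma}

\begin{proof}
We may assume $d=t+M$, since projecting a center onto a subspace that contains the input points does not lose any of them.

\emph{Colors.} Take the list $s_1,\dots,s_k$ of Theorem~\ref{thm:gap}, and put $u_j=s_j/|s_j|$. Create one color $c=(j_1,\dots,j_\rho,\pm)$ for each sequence of indices and each sign. Its \emph{normal} is $\nu_c=\nu(u_{j_1},\dots,u_{j_\rho},\pm)$. As $h\to\infty$, the normal of a random color converges in distribution to the random vector in~\eqref{eq:balance}.

We claim that there is a $\lambda>0$ such that, for all large $h$ and every unit vector $z$,
\begin{equation}\label{eq:margin}
\text{at most a }(\beta+\eps/2)\text{ fraction of the colors have }\ip{\nu_c}{z}\le\lambda.
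\end{equation}
Otherwise there are counterexamples with $h\to\infty$, $\lambda\to0$ and $z\to z_0$. For each fixed $\lambda_0>0$, the closed set $\{\nu:\ip{\nu}{z_0}\le\lambda_0\}$ eventually contains the offending normals. By the portmanteau theorem it has probability at least $\beta+\eps/2$ in the limit distribution. Letting $\lambda_0\to0$ contradicts~\eqref{eq:balance}. Fix $h$ so large that~\eqref{eq:margin} holds and $\eps_h\le\eps/2$.

\emph{Points.} Consider an instance of \Gap{}, with $n$ sufficiently large. Let $\omega_j=\omega/|s_j|^{2e}$ and $\sigma=n^{-3}$, and let $\theta>0$ be a small constant. Take a color $c$ and a tuple $b\in A_{j_1}\times\dots\times A_{j_\rho}$. By~\eqref{eq:squares} and completing the square, there are $q\in\cF$ and $g\in\R$, with $|q|=O(n)$ and $|g|=O(n^2)$, such that
\[
\sum_{i=1}^\rho\omega_{j_i}\bigl(U(s_{j_i})-b_i\bigr)^2=|U-q|^2+\ip{\nu_c}{Q(U)}+g\qquad\text{for all }U.
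\]
Define
\[
p=\Bigl(\sigma q,\ -\bigl(1+\tfrac12\sigma^2(g-\theta)\bigr)\nu_c\Bigr)\in\R^t\times\R^M.
\]
The input to MaxRS contains, with color $c$, a rational point within distance $\theta\sigma^2/10$ of $p$. There are $O(n^\rho)$ points. Each has $O(\log n)$ bits and is computed in polylogarithmic time.

Write an arbitrary center as $x=(\sigma U,\frac12\sigma^2y)$, and put $z=y-Q(U)$. Expanding the squared distance gives the exact identity
\begin{equation}\label{eq:power}
\frac{|x-p|^2-1}{\sigma^2}=\sum_{i=1}^\rho\omega_{j_i}\bigl(U(s_{j_i})-b_i\bigr)^2+\ip{\nu_c}{z}-\theta+\frac{\sigma^2}{4}\bigl|y+(g-\theta)\nu_c\bigr|^2.
\end{equation}

\emph{Yes-instances.} Let $U$ be a solution and take $y=Q(U)$. For each color choose $b_i=U(s_{j_i})$. The first two terms of~\eqref{eq:power} vanish, and the last is $O(n^{-2})\le\theta/2$. So $|x-p|\le1-\theta\sigma^2/4$, and the unit ball at $x$ covers the rounded point. All colors are covered.

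\emph{No-instances.} Let $x$ be any center. If its unit ball covers a rounded point, then the left side of~\eqref{eq:power} is at most $\theta$. The last term is nonnegative, so
\[
\omega_{j_1}\bigl(U(s_{j_1})-b_1\bigr)^2+\ip{\nu_c}{z}\le2\theta.
\]
If $|z|>2\theta/\lambda$, every covered color has $\ip{\nu_c}{z/|z|}\le\lambda$. By~\eqref{eq:margin}, at most a $\beta+\eps/2$ fraction of the colors are covered. If $|z|\le2\theta/\lambda$, every covered color has $\omega_{j_1}(U(s_{j_1})-b_1)^2\le2\theta(1+1/\lambda)$. For small enough $\theta$ this puts $U(s_{j_1})$ within $\eta_h$ of $A_{j_1}$. So at most an $\eps_h$ fraction of the colors are covered.

A $(\beta+\eps)$-approximation therefore distinguishes the two cases. An algorithm with the stated running time would solve \Gap{} in $O(n^{t-\delta})$ time.
\end{proof}

\subsection{Hardness in low dimensions}\label{sec:trig}

\begin{proof}[Proof of Theorems~\ref{thm:half} and~\ref{thm:tradeoff}]
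We may assume $\delta<1$. Take binary forms of degree $t-1$, with $\rho=1$ and $\omega=1$. Let $|U|^2$ be the average of $U^2$ on the unit circle. The function $U(\cos\phi,\sin\phi)^2$ is a trigonometric polynomial with frequencies $0,2,\dots,2t-2$. Its constant term is $|U|^2$, and its other coefficients are quadratic in $U$. Hence~\eqref{eq:squares} holds with $M=2t-2$ and
\[
\nu(\phi)=\frac1{\sqrt{t-1}}\bigl(\cos2\phi,\ \sin2\phi,\ \dots,\ \cos2(t-1)\phi,\ \sin2(t-1)\phi\bigr),
\]
which is a unit vector. The sign argument of $\nu$ is not used.

Let $z\ne0$. The function $\ip{\nu(\phi)}{z}$ has finitely many zeros on the circle. Its values at $\phi,\phi+\pi/t,\dots,\phi+(t-1)\pi/t$ sum to zero. So for almost every $\phi$, at least one of these $t$ values is positive. This proves~\eqref{eq:balance} with $\beta=1-1/t$. Now apply Lemma~\ref{lem:embed}, where $t+M=3t-2$.
\end{proof}

\subsection{Hardness of beating one half in high dimensions}

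To bring $\beta$ close to $\frac12$ for large $t$, we let each color carry several tests. Its normal is then essentially a sum of independent terms, and such a sum is nearly symmetric in every direction.

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
Let $t=\lfloor\sqrt d\rfloor$ and $\rho=\lceil(18/\eps)^2\rceil$, and assume $t>\rho+1$. Take linear forms on $\R^t$ with the standard inner product. We work in the space of symmetric $t\times t$ matrices of trace zero, with the Frobenius norm, and add one more coordinate. Thus $M=t(t+1)/2$ and $t+M\le d$. Put
\[
W=\sum_{i=1}^\rho\Bigl(u_iu_i^{\mathsf T}-\frac It\Bigr),\qquad
\nu=\frac1{\rho^2}\Bigl(W,\ \pm\sqrt{\rho^4-|W|^2}\Bigr),\qquad
Q(U)=\rho t\Bigl(UU^{\mathsf T}-\frac{|U|^2}tI,\ 0\Bigr).
\]
Since $|W|\le\rho$, the square root lies between $(1-1/\rho)\rho^2$ and $\rho^2$. The vector $\nu$ has unit length, and~\eqref{eq:squares} holds with $\omega=t/\rho$.

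Let $z=(V,\zeta)\ne0$. If $V=0$, then $\ip{\nu}{z}\le0$ with probability $\frac12$. Otherwise $\ip{W}{V}$ is a sum of $\rho$ independent copies of $\xi=u^{\mathsf T}Vu$, where $u$ is uniform on the sphere. The variable $\xi$ has mean zero and positive variance.

For a standard Gaussian vector $g$, the variable $g^{\mathsf T}Vg$ is distributed as $|g|^2\xi$, with the two factors independent. Hypercontractivity for polynomials of degree two~\cite[Chapters~9 and~11]{OD14} gives $\|g^{\mathsf T}Vg\|_3\le2\|g^{\mathsf T}Vg\|_2$. The $L^3$ norm of $|g|^2$ is at least its $L^2$ norm, so $\|\xi\|_3\le2\|\xi\|_2$.

Scale $z$ so that $\ip{W}{V}$ has variance one. By the Berry--Esseen theorem, its distribution function is within $8/\sqrt\rho$ of the standard normal distribution function $\mathcal N$. Put $b=|\zeta|\rho^2$. Averaging over the sign in $\nu$ gives
\[
\Pr[\ip{\nu}{z}\le0]\le\frac{\mathcal N(b)+\mathcal N(-(1-1/\rho)b)}2+\frac8{\sqrt\rho}
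\le\frac12+\frac1\rho+\frac8{\sqrt\rho}\le\frac12+\frac\eps2.
\]
Apply Lemma~\ref{lem:embed} with $\beta=\frac12+\frac\eps2$, with $\eps/2$ in place of $\eps$, and with $\delta=1$. It excludes the exponent $(t-1)/\rho=\Omega(\eps^2\sqrt d)$.
\end{proof}

\subsection{Empty balls}

\begin{proof}[Proof of Theorem~\ref{thm:empty}]
Use the normals of Section~\ref{sec:trig}, and apply the construction of Lemma~\ref{lem:embed} with $\eps=1/t$, so that $\beta+\eps/2<1$. Restrict the center to a box in which the coordinates of $U$ are $O(n)$ and those of $y$ are $O(n^2)$. Choose it large enough to contain every center used for a Yes-instance.

We change the points in two ways. For index $j$, let $b$ range over the set $(\frac12\Z)\setminus A_j$, restricted to an interval of length $O(n)$ that contains every value $U(s_j)\pm1$ arising in the box. In the definition of $p$, replace $\theta$ by $\omega_j/4-\theta$. The last term of~\eqref{eq:power} is $O(n^{-2})$ throughout the box.

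For a Yes-instance, take a solution $U$ and $z=0$. Every $b$ has $|U(s_j)-b|\ge\frac12$. So~\eqref{eq:power} is at least $\theta$ for every point, and the ball is empty after rounding.

Conversely, an empty ball centered in the box satisfies
\[
\omega_j\bigl(U(s_j)-b\bigr)^2+\ip{\nu_j}{z}\ge\omega_j/4-2\theta\qquad\text{for all }j\text{ and }b.
\]
Choosing the nearest $b\in\Z+\frac12$ gives $\ip{\nu_j}{z}\ge-2\theta$ for all $j$. If $z\ne0$, applying~\eqref{eq:margin} to $-z/|z|$ gives $|z|\le2\theta/\lambda$. Hence every $b$ has $|U(s_j)-b|\ge\frac12-O(\theta)$. It follows that $U(s_j)$ is within $O(\theta)$ of an integer, and that this integer belongs to $A_j$. For small $\theta$ the instance is not a No-instance.
\end{proof}

\section{A matching algorithm in four dimensions}

We first solve the problem exactly when there are few colors, in the spirit of the upper envelopes of Voronoi surfaces~\cite{HKS93}. We then sample colors as in~\cite{GRS25}. Two known results are used. A Delaunay triangulation of $n$ points in $\R^d$ has $O(n^{\lceil d/2\rceil})$ faces and can be computed in $O(n\log n+n^{\lceil d/2\rceil})$ time~\cite{Cha93}. Nearest neighbor queries can be answered in $O(\log n)$ time after $O(n^{\lceil d/2\rceil+\delta})$ expected preprocessing time~\cite{Cla88}.

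\begin{lemma}\label{lem:few}
Colored MaxRS with $k$ colors can be solved exactly in $O(k^{d+2}n^{\lceil d/2\rceil+\delta})$ expected time.
\end{lemma}

\begin{proof}
For every set $J$ of at most $d+1$ colors, compute a Delaunay triangulation of the points with colors in $J$. For every face, take its circumcenter within its affine hull as a candidate. Evaluate each candidate by one nearest neighbor query per color.

To see that some candidate is optimal, consider the colors covered by an optimal ball. Take a smallest ball that covers all of them, with center $x$ and radius $r\le1$. Choose a nearest point to $x$ from each of these colors. The ball is the smallest enclosing ball of the chosen points, so $x$ lies in the convex hull of at most $d+1$ of them at distance exactly $r$. Let $J$ consist of their colors. No point with a color in $J$ is closer than $r$ to $x$. Hence $x$ lies in a face of the triangulation for $J$ whose vertices are all at distance $r$ from $x$. So $x$ is the candidate of that face.
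\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Use~\cite[Theorem~1.5]{GRS25} to find a number $\OPT'\in[\OPT/4,\OPT]$. Keep each color independently with probability $\psi=\min\{1,C\eps^{-2}\log n/\OPT'\}$, for a large constant $C$. Unit balls cover only $O(n^{d+1})$ different subsets of the input. By Chernoff's bound, with high probability the value of every ball in the sample is within $\eps\psi\OPT/2$ of $\psi$ times its true value. Then an optimal ball for the sample is a $(1-\eps)$-approximation, and its value in the sample is $O(\eps^{-2}\log n)$.

Lay down a grid whose cells have diameter at most one. A cell fits in a unit ball, so it contains $O(\eps^{-2}\log n)$ sampled colors. For each nonempty cell, apply Lemma~\ref{lem:few} to the sampled points in the $O(1)$ cells within distance two of it. Return the best ball found. The points covered by any unit ball belong to a common subproblem, and each point belongs to $O(1)$ subproblems. The bound follows after decreasing $\delta$ to absorb logarithmic factors and restarting computations that run too long.
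\end{proof}

\section{Lower bound for batched MaxRS}

We now prove Theorem~\ref{thm:batched}, where we may assume $\delta<1$. The three coefficients of a binary quadratic form will represent the center and the radius of a disk.

\paragraph{Reduction.}
Apply Theorem~\ref{thm:gap} with $a=e=2$, so that $t=3$, and fix $h$ with $\eps_h<1$. For $U=c_1X_1^2+c_2X_1X_2+c_3X_2^2$ and a nonzero vector $s=(s',s'')$, put
\[
p=\tfrac12(c_1-c_3,\ c_2),\qquad r=-\tfrac12(c_1+c_3),\qquad
\nu(s)=\frac{(s'^2-s''^2,\ 2s's'')}{|s|^2}.
\]
Then $U\mapsto(p,r)$ is a linear bijection, $\nu(s)$ is a unit vector, and
\[
U(s)=|s|^2\bigl(\ip{\nu(s)}{p}-r\bigr).
\]
For $j\le k$, let $s_{k+j}$ be $s_j$ rotated by a right angle, and let $A_{k+j}=\Z$. Rotation negates $\nu$, so $\sum_{j=1}^{2k}U(s_j)$ depends only on $r$.

Choose an integer $n'=\Theta(n)$ such that $|U(s_j)|\le n'$ for all $j$ whenever $U$ has real coefficients in $[-n,n]$. Define the \emph{budget}
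\[
\Lambda(r)=\sum_{j=1}^{2k}\bigl(U(s_j)+n'\bigr).
\]
For $|r|\le n$, taking $U=-r(X_1^2+X_2^2)$ shows that $\Lambda(r)\le4kn'$.

Let $\sigma=n^{-3}$, and let $\theta$ be a positive rational constant with $2k\theta\le\min\{\eta_h,\frac14\}$. For each $j\le2k$ and each integer $b\in[-n',4kn']$, create the point
\[
-\Bigl(1-\frac{\sigma\hat b}{|s_j|^2}\Bigr)\nu(s_j),\qquad\text{where}\quad
\hat b=\begin{cases}b+\theta&\text{if }b\in A_j,\\ b-\frac12&\text{otherwise.}\end{cases}
\]
These points form \emph{group} $j$. Coinciding points are counted with multiplicity. The radii are $1+\sigma r$ for $r\in(\frac12\Z)\cap[-n,n]$. There are $\Theta(n)$ points and $\Theta(n)$ radii.

\begin{lemma}\label{lem:budget}
For a Yes-instance, there is an $r$ for which some disk of radius $1+\sigma r$ misses at most $\Lambda(r)$ points. For a No-instance there is no such $r$.
\end{lemma}

\begin{proof}
Consider the disk with center $\sigma p$ and radius $1+\sigma r$, and let $U$ be the corresponding form. The vector from the point $(j,b)$ to the center has component
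\[
1+\sigma r+\sigma\,\frac{U(s_j)-\hat b}{|s_j|^2}
\]
along $\nu(s_j)$, and a perpendicular component of length at most $\sigma|p|$. So the point is missed whenever $\hat b<U(s_j)$. If $|p|=O(n)$ and $n$ is large, the point is covered whenever $\hat b\ge U(s_j)+\theta$, since the perpendicular component adds only $O(\sigma^2n^2)=o(\sigma)$ to the distance.

For a Yes-instance, let $U$ be a solution. Its disk covers every point $(j,b)$ with $b\ge U(s_j)$. It misses at most $U(s_j)+n'$ points of group $j$, and hence at most $\Lambda(r)$ in total.

Conversely, suppose that a disk misses at most $\Lambda(r)$ points, of which $m_j$ are in group $j$. Put $b_j=\lceil U(s_j)-\theta\rceil$. All points of group $j$ with $b<b_j$ are missed. A group has more than $\Lambda(r)$ points, so $b_j\le4kn'$ and
\[
m_j\ge b_j+n'\ge U(s_j)+n'-\theta.
\]
Since $\sum_jm_j\le\Lambda(r)$, it follows that $m_j\le U(s_j)+n'+2k\theta$ for every $j$. Hence $|U(s_j)-b_j|\le2k\theta$, and by integrality $m_j=b_j+n'$. In particular, the point $(j,b_j)$ exists and is covered. This gives $\hat b_j\ge U(s_j)>b_j-\frac12$, so $b_j\in A_j$. Every $U(s_j)$ is therefore within $\eta_h$ of $A_j$, and the instance is not a No-instance.
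\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:batched}]
Split the radii into $O(n/m)$ batches of $m$ radii, padding the last batch. If a batch could be solved in $O(mn^{2-\delta})$ time, Lemma~\ref{lem:budget} would solve \Gap{} in $O(n^{3-\delta})$ time. This contradicts Theorem~\ref{thm:gap}.
\end{proof}

\section{Future work}

Three questions remain.
\begin{itemize}
\item Does colored MaxRS for balls in $\R^3$ admit a near-linear $(1-\eps)$-approximation, as asked in~\cite{GRS25}? It is now the only dimension in which this is undecided under SETH. A surface in $\R^3$ has only two unit normals at a point, so our embedding cannot accommodate many tests there.
\item For $d\ge5$ and small $\eps$, where does the exponent of $(1-\eps)$-approximation lie between $\lfloor(d+2)/3\rfloor$ and $\lceil d/2\rceil$?
\item For a fixed factor above $\frac12$, does the exponent grow like $\sqrt d$, like $d$, or at some rate in between?
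\end{itemize}

\end{document}
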